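\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage{amssymb}

\title[Geometries admitting an equivariant quantization]{On the geometric structures that admit an equivariant quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cP}{\mathcal{P}}
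\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lie}{\mathrm{L}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\wt}{\widetilde}

\begin{document}

\begin{abstract}
We determine which pseudogroups of transformations admit an equivariant quantization that uses the smallest possible number of derivatives.
On an ordinary manifold, a transitive pseudogroup admits one if and only if it preserves a Cartan geometry modelled on a semisimple $|1|$-graded Lie algebra.
Moreover, a quantization of the symbols of degree at most four, for a single pair of weights, yields quantizations in all degrees whenever the shift is not a positive rational number.
For Lie algebras of vector fields on $\R^n$ that contain the translations and the Euler field, no assumption on the number of derivatives is needed: an equivariant quantization exists exactly when the algebra lies in a direct sum of IFFT-algebras.
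These results follow from a criterion that holds for arbitrary pseudogroups on arbitrary filtered manifolds, and in which parabolic geometries of every depth appear.
\end{abstract}

\maketitle

\section{Introduction}

The theory of \emph{equivariant quantization} starts with the work of P.~Lecomte and V.~Ovsienko \cite{LO}.
No rule turning symbols into differential operators commutes with all diffeomorphisms, but they found one that commutes with the projective algebra $\mathfrak{pgl}(n+1)$.
Together with C.~Duval \cite{DLO}, they did the same for the conformal algebra and for operators from $\lambda$-densities to $\mu$-densities, when the shift $\delta=\mu-\lambda$ avoids a countable set. The exceptional values were later described in \cite{Sil,Mic}.

The list of admissible symmetries has grown since then.
F.~Boniver and P.~Mathonet singled out the IFFT-algebras, that is, the simple $|1|$-graded Lie algebras of \cite{KN}, by a maximality property \cite{BM01}, and built quantizations for them \cite{BM06}.
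Curved projective and conformal structures were treated in \cite{Bor,MR10,Sil}, and all almost Hermitian symmetric (AHS) structures by A.~\v{C}ap and J.~\v{S}ilhan \cite{CSi}.
Invariant pairings on general parabolic geometries were constructed in \cite{Kro}, and quantizations adapted to a contact structure in \cite{CO}.
In supergeometry, the projective case was studied in \cite{MR11}, and the orthosymplectic case by T.~Leuther, P.~Mathonet and F.~Radoux \cite{LMR}.

Each of these works selects a geometry and builds a quantization from it.
The question that lies behind them is \emph{which} geometries can be quantized (see the introductions of \cite{BM06,CSi}).
The closest converse result that we know concerns star products: after A.~Lichnerowicz, S.~Gutt and J.~Rawnsley \cite{GR} showed that a differential star product whose cochains have the lowest possible orders determines a symplectic connection.
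The answer has to be different here, since the projective algebra preserves no connection.

We answer the question for the quantizations that satisfy the analogous condition. We call $Q$ \emph{minimal} if, for $S$ of degree $k$, the expression $Q(S)f$ contains at most $k$ derivatives in total. The equivariant quantizations of \cite{LO,DLO,BM06} are minimal, and the condition is automatic in the presence of dilations. We prove that a minimal quantization always determines Cartan geometries of a specific kind, from which quantizations can be rebuilt.
\begin{itemize}
\item On an ordinary manifold, a transitive pseudogroup preserves a minimal quantization if and only if it preserves an AHS geometry, where semisimple models are allowed (Theorem \ref{ahs}). For any pseudogroup, existence in degrees at most four for one pair of weights implies existence in all degrees for every shift that is not a positive rational number, in particular for $\delta=0$.
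\item A Lie algebra of vector fields on $\R^n$ containing the constant fields and the Euler field admits an equivariant quantization, of any kind, if and only if it is contained in a direct sum of IFFT-algebras (Theorem \ref{flat}).
\item On a filtered manifold, where derivatives are counted with weights, the quantizable geometries are the Cartan geometries whose structure group is parabolic in a Levi factor of the model (Theorem \ref{main}). This is our main result. It requires neither transitivity nor a constant symbol algebra. On contact manifolds it singles out the parabolic contact geometries (Theorem \ref{contact}).
\end{itemize}
We make no claim about supermanifolds, nor, outside Theorem \ref{flat}, about non-minimal quantizations.

The passage from a geometry to a quantization adapts the argument of \cite{CSi}, which rests on curved Casimir operators \cite{CSo}. The new part is the opposite direction.
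We degenerate the leading part of the quantization to a closed orbit, compute the symmetries of the limit, and use Luna's slice theorem to reduce the structure group.
We then normalize a Cartan connection degree by degree, in the manner of Tanaka and Morimoto \cite{Tan,Mor,CSl}. The curvature leaves some components of the connection undetermined. We fix them with tensors extracted from the quantization by means of higher Casimir operators.

\section{Notation and problem setting}

Throughout the paper, $V=V_{-1}\oplus\cdots\oplus V_{-d}$ is a graded Euclidean space with orthogonal summands, and $G=\prod_j GL(V_{-j})$. The \emph{dilation} $\Delta_\varepsilon\in G$ multiplies $V_{-j}$ by $\varepsilon^j$. We write $S_k$ for the part of degree $-k$ of the symmetric algebra $S(V)$, and $B^\lambda$ for the character $|\det|^{-\lambda}$ of $G$.

\subsection{Differential operators and symbols}
A \emph{filtered manifold} is a manifold $M$ with subbundles $T^{-1}\subset\cdots\subset T^{-d}=TM$ such that the bracket of sections of $T^{-i}$ and $T^{-j}$ is a section of $T^{-i-j}$. Ordinary manifolds correspond to $d=1$. A \emph{graded frame} is a graded linear isomorphism $u\colon V\to\gr\,T_xM$. It carries the nilpotent Lie bracket of $\gr\,T_xM$ to a bracket $\beta(u)$ on $V$.

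A section of $T^{-j}$ counts as a differential operator of order at most $j$, and \emph{order} is meant in this weighted sense. Let $\mathcal D^k_{\lambda,\mu}$ be the space of operators of order at most $k$ from $\lambda$-densities to $\mu$-densities, and let $\delta=\mu-\lambda$. The space of \emph{symbols of degree $k$} is $\mathcal S^k_\delta=\mathcal D^k_{\lambda,\mu}/\mathcal D^{k-1}_{\lambda,\mu}$. By symmetrization in the enveloping algebras of the $\gr\,T_xM$, it is the space of sections of the bundle associated with the $G$-module $S_k\otimes B^\delta$.

\subsection{Minimal quantizations}
\begin{definition}
A \emph{quantization} is a family of linear right inverses $Q\colon\mathcal S^k_\delta\to\mathcal D^k_{\lambda,\mu}$ of the principal symbol maps. It is \emph{minimal} if, locally, $Q(S)f$ is a combination with smooth coefficients of products $(AS)(Bf)$, where $A$ and $B$ are differential operators whose orders add up to at most $k$. If $Q$ is only given for $k\leqslant K$, we speak of a quantization \emph{up to degree $K$}.
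\end{definition}
Our problem is to decide whether a pseudogroup $\Gamma$ of filtration-preserving local diffeomorphisms of $M$ preserves a minimal quantization. Lie algebras of vector fields are covered through their local flows.

\begin{remark}
Suppose that $Q$ is bidifferential and that every point is fixed by a symmetry of $Q$ inducing a dilation $\Delta_\varepsilon$ with $\varepsilon>1$. Then $Q$ is minimal, because its terms of highest total order $m$ form a tensor on which $\Delta_\varepsilon$ acts by $\varepsilon^{m-k}$. This applies to all flag manifolds.
\end{remark}

\subsection{Levi-parabolic geometries}
\begin{definition}\label{model}
A \emph{model} consists of a finite-dimensional graded Lie algebra $\g=\g_-\oplus\g_0\oplus\g_+$ with $\g_-=V$ as a graded space, and of a closed subgroup $H\subset G$ with Lie algebra $\g_0$. We require that $H$ contains the dilations, that its action on $V$ extends to an action by automorphisms of $\g$ integrating $\ad\,\g_0$, and that there is an $H$-stable decomposition
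\[
\g=\fl\ltimes\n,\qquad \fl\text{ reductive},\quad \n\subset\g_- .
\]
We set $\s=[\fl,\fl]$, $\p=\g_0\oplus\g_+$, $P_+=\exp\g_+$ and $P=H\ltimes P_+$. A \emph{Levi-parabolic geometry} on a filtered manifold $M$ is a Cartan geometry $(\cP\to M,\omega)$ of type $(\g,P)$, for some model, that induces the given filtration of $TM$.
\end{definition}
Thus $\p$ is a parabolic subalgebra of $\fl$. For $\n=0$ we recover parabolic geometries \cite{CSl}, and for $\g_+=0$ linear connections that preserve a grading of $TM$. No normality condition is imposed.

For $Y\in\g$ we set $\wt Y=\omega^{-1}(Y)$. Whatever the curvature, we have
\begin{equation}\label{comm}
[\wt Y,\wt{Y'}]=\wt{[Y,Y']}\qquad(Y\in\p,\ Y'\in\g).
\end{equation}
A \emph{word} is a product $\wt Y_1\cdots\wt Y_m$ with homogeneous $Y_i$, and its degree is $\sum\deg Y_i$. Using only (\ref{comm}), a word can be \emph{reordered} into a combination of products
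\begin{equation}\label{reorder}
(\text{word in }\g_-)(\text{word in }\g_+)(\text{word in }\g_0)
\end{equation}
of the same degree, by the same computation as in $U(\g)$.

A function on $\cP$ is equivariant if $F(up)=p^{-1}F(u)$. Each $u\in\cP$ defines a graded frame, so symbols and densities are $H$-equivariant, $P_+$-invariant functions on $\cP$. Finally, let $\sigma$ be a local section of $\cP$, let $\theta$ and $\gamma$ be the components of $\sigma^*\omega$ in $V$ and $\p$, and let $e_v=\theta^{-1}(v)$. Then
\begin{equation}\label{gauge}
(\wt vF)\circ\sigma=e_v(F\circ\sigma)-(\wt{\gamma(e_v)}F)\circ\sigma\qquad(v\in V).
\end{equation}

\section{Tools for the construction}\label{tools}

In this section we fix $\lambda,\mu$ and an integer $K$, which will be specified in Proposition \ref{finite}. We attach to a minimal quantization a point in a finite-dimensional $G$-module and we study its symmetries.

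\subsection{The leading part of a quantization}
Let $Q$ be a minimal quantization up to degree $K$, and let $(e_a)$ be a local frame adapted to the filtration, with $V$-valued coframe $\theta$. We use it to trivialize symbols and densities. Then $Q(S)f$ is a unique combination of products $(AS)(Bf)$, where $A$ and $B$ are symmetrized monomials in the $e_a$. The terms of total order $k$ form a tensor that depends only on the induced graded frame $u$. We denote by $q(u)$ the collection of these tensors. The map $u\mapsto t(u)=(\beta(u),q(u))$ is $G$-equivariant, with values in
\[
E=(\Lambda^2V^*\otimes V)_0\ \oplus\ \bigoplus_{k\leqslant K}\ \bigoplus_{i+j=k}S_k^*\otimes S_i\otimes S_j .
\]
Its image lies in the closed $G$-stable subset $\cT\subset E$ where $\beta$ satisfies the Jacobi identity and the components of $q$ with $i=0$ are identity maps.

Conversely, $t=(\beta,q)\in\cT$ defines a simply connected nilpotent group $M_t$, which we identify with $V$ by the exponential map. It has a left-invariant filtration, a Maurer--Cartan form $\theta_t$, and a minimal quantization $Q_t$ whose coefficients in the left-invariant frame are the constants $q$. Both $\theta_t$ and $Q_t$ depend polynomially on $t$.

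Polynomial objects on $V$ are graded by the dilations. A coordinate on $V_{-j}$ and its differential have degree $j$, the corresponding partial derivative has degree $-j$, and the degree of a coefficient in a graded space is added. In particular $\theta_t$ and $Q_t$ have degree zero. The following is the usual nilpotent approximation.

\begin{lemma}\label{approx}
In the exponential coordinates of the frame $(e_a)$ at a point where the graded frame is $u$, the Taylor series of $\theta-\theta_{t(u)}$ and $Q-Q_{t(u)}$ only contain terms of positive degree.
\end{lemma}
\begin{proof}
We have $\dd\theta=-\frac12c(\theta,\theta)$, where $c$ equals $\beta(u)$ plus terms of positive degree. The radial field $R$ satisfies $\theta(R)=v$ at the point $v$, so that $\Lie_R\theta=\dd v-c(v,\theta)$. This equation determines the Taylor series of $\theta$ recursively. It shows that no negative degree occurs and that the part of degree zero solves the same equation as $\theta_{t(u)}$. Hence the lowest term of $e_a$ is left-invariant, and the statement about $Q$ follows from minimality.
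\end{proof}

\subsection{Symmetries of the leading part}
Fix $t\in\cT$. Let $W$ be the space of polynomial vector fields on $M_t$. We give it the opposite of the usual bracket, so that the right-invariant fields form a copy $\m$ of $(V,\beta)$ and $\Ad(m)$ is the push-forward by the left translation by $m\in M_t$. The centralizer of $\m$ in $W$ consists of the left-invariant fields. It lies in negative degrees, and its nonzero elements do not vanish at the origin.

Let $\g=\g(t)\subset W$ be the graded subalgebra of the fields that preserve the filtration and $Q_t$. Then $\g_-=\m$. Indeed, if $X\in\g$ has negative degree and vanishes at $0$, then so do the fields of $[X,\m]$, because $X$ preserves the filtration; hence $X=0$, by induction from the lowest degree. It follows that $\g_0$ consists of derivations of $\m$. It is therefore the Lie algebra of the stabilizer $H$ of $t$ in $G$.

\begin{lemma}\label{prolong}
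Let $X\in W$ be of degree $\ell>0$ and such that $[X,\m]\subset\g$. Write
\[
\Ad(m^{-1})X=X+\xi(m)+\psi(m),\qquad \xi(m)\in\m,\quad\psi(m)\in\g_0\oplus\g_+ .
\]
Then $\psi$ has degree $\ell$, $\psi(0)=0$ and
\begin{equation}\label{star}
\Lie_X\theta_t+\dd\psi+[\theta_t,\psi]=[X,\theta_t].
\end{equation}
The field $X$ preserves the filtration. It acts on the components of symbols and densities by $\Lie_X=X-\psi_0$, where $\psi_0$ is the $\g_0$-part of $\psi$.
\end{lemma}
\begin{proof}
The function $m\mapsto\Ad(m^{-1})X$ has degree $\ell$, equals $X$ at the origin, and is annihilated by $\dd+[\theta_t,\cdot]$. Moreover $\xi=\theta_t(X)$, so $\Lie_X\theta_t=\dd\xi+[\theta_t,\xi]$. This gives (\ref{star}). The $V$-part of (\ref{star}) says that $\Lie_X\theta_t$ equals $[\psi_0,\theta_t]$ up to an endomorphism of $V$ that raises degrees, whence the last two assertions.
\end{proof}

We shall use the following part of Grozman's classification \cite{Gro}: a bilinear differential operator between densities on the line that commutes with all vector fields has order at most three. The first step of the next proof is a variant of Tanaka's finiteness criterion \cite{Tan}.

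\begin{proposition}\label{finite}
There is an integer $K\geqslant d$, depending only on $d$ and equal to $4$ for $d=1$, such that $\g(t)$ is finite-dimensional for every $t\in\cT$.
\end{proposition}
\begin{proof}
Define polynomials $p_m$ by $\sum_m p_m\varepsilon^m=\exp(\sum_{j\leqslant d}\varepsilon^jx_j)$, where $x_j$ has degree $j$. This exponential is polynomial in $\varepsilon$ only when $x=0$. Hence the ideal $I=(p_m:m>d)$ contains all homogeneous polynomials of degree at least some $m_0$, with $m_0=2$ if $d=1$. We take $K=\max(4d,2m_0+d-2)$. We complexify and assume that $\dim\g=\infty$.

\emph{Step 1: an exponential symmetry.} The graded dual $\mathsf M$ of $\g$ is a quotient of the graded dual of $W$, hence a finitely generated graded $U(\m)$-module. Let $z\neq0$ be a homogeneous central element of $\m$ lying in $[\m,\m]$. If $\mathsf M/z\mathsf M$ were finite-dimensional, $\mathsf M$ would be a finitely generated $\C[z]$-module of positive rank. Then $\mathsf M/(z-1)\mathsf M$ would be a nonzero finite-dimensional $\m$-module on which the sum of commutators $z$ acts as the identity, which is absurd. Repeating this argument with $\m/\C z$, we see that $\mathsf M/[\m,\m]\mathsf M$ is infinite-dimensional. Its support thus contains a nonzero character of $\m$.

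Dually, $\m$ has an eigenvector with this character, up to sign, in $\prod_j\g_j$. Such an eigenvector has the form
\[
X=e^{x_1+\cdots+x_d}(v_1+\cdots+v_d)\neq0 ,
\]
where $v_j$ is a left-invariant field of degree $-j$, $x_j\colon M_t\to\C$ is a homomorphism of degree $j$, and $J=\{j:x_j\neq0\}$ is not empty. Its homogeneous components are $X_N=\sum_jp_{N+j}(x)v_j\in\g_N$. We have $v_jx_i=0$ for $i\neq j$, and $c_j=v_jx_j$ is a constant.

\emph{Step 2: reduction to two cases.} Let $i=\min J$, and let $w$ be a left-invariant field of degree $-i$ with $wx_i=1$. Since $X$ preserves the filtration, $v_j=\pm[w,v_{j-i}]$ for $j>i$. Hence $c_j=0$ for all $j\neq i$.

Suppose that $c_i\neq0$ and $J\neq\{i\}$. The fields $X^\varepsilon=\sum_N\varepsilon^NX_N$ annihilate $x_j$ for $j>i$, and they act on functions of $x$ as nonzero multiples of $\exp(\sum\varepsilon^jx_j)\partial_{x_i}$. Choose $\varepsilon_1,\varepsilon_2,\varepsilon_3$ whose $i$-th powers are $1,2,-3$. The field $[[X^{\varepsilon_1},X^{\varepsilon_2}],X^{\varepsilon_3}]$ does not annihilate $x_i$, so it is nonzero. It has the same form as $X$, with $x_j$ replaced by $(\varepsilon_1^j+\varepsilon_2^j+\varepsilon_3^j)x_j$. This factor vanishes for $j=i$ but not for $j>i$, since $3^{j/i}>1+2^{j/i}$. All the constants $c_j$ of the new field are zero. We may therefore assume that either all the $c_j$ vanish, or $J=\{i\}$ and $c_i\neq0$.

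\emph{Step 3: the obstruction.} Let $i$ and $w$ be defined as above for the field now under consideration. For a $(1-\mu)$-density $g$, define $Q^\dagger(f,g)$ by $\int g\,Q_t(S)f=\int\langle S,Q^\dagger(f,g)\rangle$ for all compactly supported $S$. For $k=ri\leqslant K$, set
\[
b(f,g)=\langle w^r,Q^\dagger(f,g)(0)\rangle .
\]
This bilinear form only involves the terms of total degree $k$ in $f\otimes g$. Since $\g_+$ acts trivially on the fibres at the origin,
\begin{equation}\label{binv}
b(\Lie_{X_N}f,g)+b(f,\Lie_{X_N}g)=0\qquad(N\geqslant1).
\end{equation}
Moreover $b(e^{x_i},e^{-x_i})=1$, because the terms produced by integration by parts are derivatives of constants. So $b$ does not vanish on polynomials in $x_i$.

If all the $c_j$ vanish, then $X_N$ is divergence-free and annihilates the functions of $x$. Let $j$ be minimal with $v_j\neq0$, and let $y$ be a linear function of degree $j$ with $v_jy=1$. Then $X_N(yf)=p_{N+j}f$ for $f\in\C[x]$. By (\ref{binv}), the restriction of $b$ to $\C[x]\times\C[x]$ vanishes as soon as one argument lies in $I$. It is thus zero if $k\geqslant2m_0-1$. Such a $k=ri\leqslant K$ exists, and we have a contradiction.

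If $J=\{i\}$ and $c_i\neq0$, then $X_{mi}$ acts on densities that depend only on $x_i$ as a nonzero multiple of the field $x_i^{m+1}\partial_{x_i}$ of the line, divergence included. For $r=4$, (\ref{binv}) says that $b$ is the value at $0$ of a nonzero invariant bilinear operator of order four. This contradicts Grozman's theorem.
\end{proof}

From now on, $K$ has this value. We call a subgroup of $G$ \emph{self-adjoint} if it is stable under transposition. Such a group and its Lie algebra act completely reducibly on every tensor module, since orthogonal complements of submodules are submodules.

\begin{proposition}\label{structure}
If the stabilizer $H$ of $t\in\cT$ is self-adjoint, then $(\g(t),H)$ is a model.
\end{proposition}
\begin{proof}
Let $\fr$ be the radical of $\g$. The graded ideal $\n=[\g,\fr]$ consists of $\ad$-nilpotent elements, and $\n_j=\fr_j$ for $j\neq0$ because $\g_0$ contains the grading element. The ideal $\n_0$ of $\g_0$ acts nilpotently on the completely reducible module $V$, so $\n_0=0$ by Engel's theorem.

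Let $X\in\n_\ell$ with $\ell>0$. In Lemma \ref{prolong}, $\psi_0$ takes values in $\n_0=0$. Hence $\Lie_X=X$ on components, and $\Lie_X$ annihilates the constant symbols $w\in V$. As $Q_t(w)$ is the left-invariant field $w$, the field $X$ commutes with all left-invariant fields. Thus $X\in\m$, that is, $X=0$. This proves that $\n\subset\g_-$.

A completely reducible group of automorphisms of a Lie algebra preserves some Levi subalgebra \cite{Mos}. Let $\s$ be an $H$-stable Levi subalgebra of $\g$. Then $[\fr_0,\s]\subset\fr\cap\s=0$ and $[\fr_0,\fr_0]\subset\n_0=0$, so $\fl=\s\oplus\fr_0$ has the required properties.
\end{proof}

\subsection{Closed orbits}
We need the following results of real invariant theory, due to Luna \cite{Lun} and to Richardson and Slodowy \cite{RS}; see also \cite{HS}. They hold for any self-adjoint algebraic group $G$ acting on a sum $E$ of tensor modules.

\begin{theorem}\label{luna}
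\begin{enumerate}
\item The closure of every orbit contains a unique closed orbit. Every closed orbit contains a point $t^*$ whose stabilizer $H$ is self-adjoint.
\item Let $\Sigma$ be an $H$-stable affine subspace through $t^*$, complementary to the tangent space of the orbit. Then $t^*$ has an $H$-stable open neighbourhood $\Sigma^\circ$ in $\Sigma$ such that $G\times_H\Sigma^\circ\to E$ is a diffeomorphism onto an open set.
\item Distinct closed orbits have disjoint $G$-stable open neighbourhoods. If $\pi\colon E\to\R^N$ is given by generators of the invariant polynomials, each fibre of $\pi$ contains finitely many closed orbits, and $\pi$ maps closed $G$-stable sets to closed sets.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{unity}
Let a $G$-stable open neighbourhood $\Omega_O$ be given for each closed orbit $O\subset\cT$. On a neighbourhood of $\cT$, there is a locally finite smooth partition of unity by $G$-invariant functions, each supported in some $\Omega_O$.
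\end{lemma}
\begin{proof}
A $G$-stable open set contains every orbit whose closure it meets. Let $O=O_0,\dots,O_m$ be the closed orbits in the fibre of $\pi$ through $O$, with disjoint $G$-stable open neighbourhoods $\Omega_j$ such that $\Omega_0\subset\Omega_O$. The image under $\pi$ of $E\setminus\bigcup\Omega_j$ is closed and misses $\pi(O)$. Take a bump function $\chi$ at $\pi(O)$ supported outside this image. The function equal to $\chi\circ\pi$ on $\Omega_0$ and to zero elsewhere is smooth, invariant, positive on $O$ and supported in $\Omega_0$.

Countably many such functions $f_1,f_2,\dots$ have no common zero on $\cT$. Let $\zeta\geqslant0$ be smooth and positive exactly on $(0,\infty)$. Near $\cT$, the functions $f_i\prod_{j<i}\zeta(1/i-f_j)$ form a locally finite family without common zero, and we divide them by their sum.
\end{proof}

\subsection{Cochains}\label{cochains}
We now fix a point $t^*=(\beta^*,q^*)\in\cT$ as in Theorem \ref{luna}\,(1), and the model $\g=\g(t^*)=\fl\ltimes\n$. The spaces $C^i=\Lambda^i(\g/\p)^*\otimes\g$ are graded $P$-modules. As $H$-modules, they form the complex $(C^\bullet,\partial)$ of $\m$ with coefficients in $\g$. For $\ell\geqslant1$ we choose an $H$-stable decomposition
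\[
C^1_\ell=\partial\g_\ell\oplus T_\ell\oplus A_\ell,\qquad \ker\partial\cap C^1_\ell=\partial\g_\ell\oplus T_\ell .
\]

We take weights with respect to a Cartan subalgebra of $\g_0\otimes\C$. We order the roots of $\fl$ so that those of $\fl_-=\fl\cap\g_-$ are positive, and we denote by $\varrho$ half the sum of the positive roots. Two weights $\eta,\eta'$ are \emph{linked} if $\eta+\varrho$ and $\eta'+\varrho$ are conjugate under the Weyl group of $\fl$.

We use two results of Kostant (\cite{Kos}, see also \cite[\S3.3]{CSl}) on a finite-dimensional completely reducible $\fl$-module $\mathbb V$. First, $\Lambda(\fl/\p)^*\otimes\mathbb V$ is the direct sum of the coboundaries of $\fl_-$ and of the kernel of the $P$-equivariant codifferential. Second, the highest weights of $H^1(\fl_-,\mathbb V)$ have the form $s_\alpha(\varpi+\varrho)-\varrho$, where $\varpi$ is a highest weight of $\mathbb V$ and $\alpha$ is a simple root.

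\begin{lemma}\label{normal}
The space $\partial C^1$ has a $P$-stable complement $\cN$ in $C^2$.
\end{lemma}
\begin{proof}
We have $\m=\fl_-\ltimes\n$, and $\g/\p=\fl/\p\oplus\n$ as $P$-modules. So $C^\bullet$ is the total complex of $\Lambda(\fl/\p)^*\otimes\mathbb V$, where $\mathbb V=\Lambda\n^*\otimes\g$ is the complex of $\n$. Since $\s$ and $H$ act completely reducibly and $H$ normalizes $\s$, we can split $\mathbb V=\mathbb V'\oplus\mathbb V''$ equivariantly under $\fl$ and $H$, where $\mathbb V'$ has zero differential and $\mathbb V''$ has an equivariant contracting homotopy $h$ with $h^2=0$. On $\Lambda(\fl/\p)^*\otimes\mathbb V'$ we take the kernel of the codifferential. On $\Lambda(\fl/\p)^*\otimes\mathbb V''$ we have $\partial h+h\partial=1$, with the usual sign rule, and we take the kernel of $h$.
\end{proof}
Note that $\cN$ is graded, since $H$ contains the dilations.

\begin{lemma}\label{link}
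Let $\eta$ be a highest weight of the $\g_0$-module $T_\ell\otimes\C$. Let $\nu$ be a sum of roots of $\fl_-$ of total degree $-j$, with $1\leqslant j\leqslant\ell$. Then $\eta+\nu$ is not linked to $\eta$.
\end{lemma}
\begin{proof}
The module $T_\ell$ is the part of degree $\ell$ of $H^1(\m,\g)$. We have the Hochschild--Serre exact sequence of $\g_0$-modules
\[
0\to H^1(\fl_-,\g^{\n})\to H^1(\m,\g)\to H^1(\n,\g)^{\fl_-}.
\]
If $\eta$ is a highest weight of the last term, it is dominant integral for $\fl$. Every linked weight is then at most $\eta$, and we are done.

Otherwise $\eta=s_\alpha(\varpi+\varrho)-\varrho=\varpi-a\alpha$, where $a>0$ and $\varpi$ is a highest weight of the $\fl$-module $\g^\n$. If $\eta+\nu$ is linked to $\eta$, then $\eta<\eta+\nu\leqslant\varpi$, so $\eta+\nu=\varpi-a'\alpha$ with $0\leqslant a'<a$. The equality $|\varpi+\varrho-a'\alpha|=|\varpi+\varrho|$ forces $a'=0$. Hence a highest vector of weight $\varpi$ in $\g^\n$ has degree $\ell-j\geqslant0$. This is impossible, since such a vector centralizes $\m$.
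\end{proof}

\subsection{Casimir operators}
Lemma \ref{link} allows us to turn certain functions on $\cP$ into tensors on $M$. We separate central characters as in the curved translation principle \cite{ES} and in \cite{CSo}.

\begin{proposition}\label{proj}
There is a linear combination $\Pi_\ell$ of words of degree zero, with coefficients in $\mathrm{End}(T_\ell)$, that has the following properties on every Cartan geometry of type $(\g,P)$. If $F\colon\cP\to T_\ell$ is $H$-equivariant and is annihilated by all words in $\g_+$ of degree greater than $\ell$, then
\begin{enumerate}
\item $\Pi_\ell F$ is $H$-equivariant and $P_+$-invariant;
\item $\Pi_\ell F-F$ is a combination of terms $DD'F$, where $D$ is a word in $\g_-$ and $D'$ is a nonempty word in $\g_+$.
\end{enumerate}
\end{proposition}
\begin{proof}
We complexify. An $\s$-invariant element $z$ of the tensor algebra of $\s$ defines a combination $\wt z$ of words of degree zero. By (\ref{comm}), it commutes with $\wt Y$ for all $Y\in\p$. Consider a $\g_0$-equivariant, $P_+$-invariant function with values in a simple $\g_0$-module of highest weight $\eta$. After reordering $\wt z$ as in (\ref{reorder}), only the words in $\g_0$ act on it. So $\wt z$ acts by a scalar $\chi_\eta(z)$, which is the same as in the flat case. By Harish-Chandra's theorem, $\chi_\eta=\chi_{\eta'}$ only if $\eta$ and $\eta'$ are linked.

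Let $T^\eta$ be an isotypic component of $T_\ell\otimes\C$. By Lemma \ref{link}, there is a $z$ with $\chi_\eta(z)=1$ and $\chi_{\eta+\nu}(z)=0$ for all the $\nu$ of that lemma. Let $\mathcal F_j$ be the space of $\g_0$-equivariant functions $\cP\to T^\eta$ annihilated by the words in $\g_+$ of degree greater than $j$. It is stable under $\wt z$. For $F\in\mathcal F_j$, the derivatives $D'F$ along the words $D'$ in $\g_+$ of degree $j$ form a $\g_0$-equivariant, $P_+$-invariant function with values in $U(\g_+)_j^*\otimes T^\eta$. The highest weights of this module have the form $\eta+\nu$. Hence $\wt z\mathcal F_j\subset\mathcal F_{j-1}$ for $1\leqslant j\leqslant\ell$, and $\wt z^{\,\ell}$ maps $\mathcal F_\ell$ to $P_+$-invariant functions. It also satisfies (2): after reordering, the terms without a letter from $\g_+$ act as $\chi_\eta(z)^\ell=1$.

We add these operators over the isotypic components. The sum is fixed by the identity component of $H$, and its transforms under $H$ and under complex conjugation have the same two properties. We obtain $\Pi_\ell$ by averaging over the finitely many components of $H$ and taking the real part.
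\end{proof}

\section{Construction of the geometry and of the quantization}\label{construction}

In the first two subsections we keep the notation of Subsection \ref{cochains}, and we write $\theta^*$ and $Q^*$ for $\theta_{t^*}$ and $Q_{t^*}$.

\subsection{Natural functions}
We consider pairs $(\omega,Q)$ made of a Levi-parabolic geometry of type $(\g,P)$ and a minimal quantization up to degree $K$ on the same filtered manifold. A \emph{chart} at $u\in\cP$ is a $V$-valued coordinate system centred at the base point of $u$, together with a local section $\sigma$ through $u$. In a chart, $Q$ acts on the components $S\circ\sigma$ and $f\circ\sigma$.

\begin{definition}
A \emph{natural function} assigns to each pair a function $F$ on $\cP$ in such a way that, in all charts, $F\circ\sigma$ is given by one polynomial in the jets of the coefficients of $\sigma^*\omega$ and $Q$ and in the inverse determinant of the $V$-part of $\sigma^*\omega$. It has \emph{weight} $w$ if $F(u\Delta_\varepsilon)=\varepsilon^wF(u)$.
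\end{definition}
For instance, the component $\kappa_w$ of degree $w$ of the curvature $\kappa\colon\cP\to C^2$ of $\omega$ is natural of weight $w$. If $F$ is natural of weight $w$ and $Y\in\g_j$, then $\wt YF$ is natural of weight $w-j$. For $Y\in\p$ this is seen by differentiating with respect to the section, and for $Y\in V$ it then follows from (\ref{gauge}).

Two Cartan connections on $\cP$ induce the same filtration and the same graded frames if and only if $\omega'=\omega-\Phi\circ\omega$ for a $P$-equivariant function $\Phi\colon\cP\to C^1$ with values in positive degrees.

\begin{lemma}\label{weights}
Let $F$ be a natural function of weight $w$. If $w<0$, then $F=0$. Let $\omega'=\omega-\Phi\circ\omega$, where $\Phi$ has values in degrees at least $\ell\geqslant1$, and let $F'$ be the function assigned to $(\omega',Q)$. Then $F'=F$ if $w<\ell$. If $w=\ell$, then
\[
F'(u)-F(u)=\Lambda_F(t(u))\,\Phi_\ell(u),
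\]
where $\Lambda_F(t)$ is a linear map on $C^1_\ell$ that depends polynomially on $t$, and not on the pair.
\end{lemma}
\begin{proof}
By Lemma \ref{approx}, there is a chart at $u$ in which the Taylor series read $\sigma^*\omega=\sum_{j\geqslant0}\omega_j$ and $Q=\sum_{j\geqslant0}Q_j$, with $\omega_0=\theta_{t(u)}$ and $Q_0=Q_{t(u)}$. In any chart with this property the determinant equals one at the origin, so $F(u)$ is a fixed polynomial in the $\omega_j$ and $Q_j$. Dilating the coordinates and replacing $\sigma$ by $\sigma\Delta_\varepsilon$ multiplies $\omega_j$ and $Q_j$ by $\varepsilon^j$, and $F(u)$ by $\varepsilon^w$. We may thus replace the polynomial by its homogeneous part of degree $w$. This part vanishes if $w<0$. It does not involve $\omega_j$ for $j>w$. If $w>0$, it is affine in $\omega_w$, and its linear part depends only on $(\omega_0,Q_0)$. The lemma follows, since $\omega'_j=\omega_j$ for $j<\ell$ and $\omega'_\ell=\omega_\ell-\Phi_\ell(u)\circ\omega_0$.
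\end{proof}
Every $t\in\cT$ and every $\Phi_\ell$ occur, on the manifold $M_t$. So $\Lambda_F$ is uniquely determined on $\cT$, and it is $H$-equivariant there if $F$ is.

\subsection{The Cartan geometry of a quantization}
The curvature does not detect a change of $\omega$ in the direction of $T_\ell$. We now use the quantization to detect it.

The polynomial Poincar\'e lemma gives $H^1(\m,W)=0$. Hence each $\Phi\in T_\ell$ equals $[X,\cdot]$ for a unique $X\in W$ of degree $\ell$. By Lemma \ref{prolong}, $X$ preserves the filtration, so $\Lie_XQ^*$ is defined. It belongs to the finite-dimensional $H$-module $E_\ell$ of the polynomial bidifferential operators of degree $\ell$ on symbols of degree at most $K$ that contain at most $K$ partial derivatives. If $\Lie_XQ^*=0$, then $X\in\g_\ell$, so $\Phi$ is a coboundary and vanishes. By complete reducibility, there is an $H$-equivariant linear map $\Theta_\ell\colon E_\ell\to T_\ell$ such that
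\begin{equation}\label{theta}
\Theta_\ell(\Lie_XQ^*)=\Phi\qquad(\Phi=[X,\cdot]\in T_\ell).
\end{equation}

The \emph{normal chart} at $u\in\cP$ is given by the map that sends $v\in V$ to the image of $u$ under the time-one flow of $\wt v$. We set $F_\ell(u)=\Theta_\ell(Q_\ell)$, where $Q_\ell$ is the part of degree $\ell$ of $Q$ in this chart. The Taylor coefficients of the normal chart are iterated derivatives along the fields $\wt v$, so $F_\ell$ is an $H$-equivariant natural function of weight $\ell$. By Lemma \ref{weights}, it is annihilated by the words in $\g_+$ of degree greater than $\ell$. Therefore
\[
\tau_\ell=\Pi_\ell F_\ell
\]
is an $H$-equivariant and $P_+$-invariant natural function of weight $\ell$. We also denote by $\bar\kappa$ the class of $\kappa$ in $C^2/\cN$, and by $\Lambda_\ell$ the map that Lemma \ref{weights} attaches to $(\bar\kappa_\ell,\tau_\ell)$.

\begin{lemma}\label{invertible}
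The map $\Lambda_\ell(t^*)$ restricts to an isomorphism from $A_\ell\oplus T_\ell$ to $(C^2/\cN)_\ell\oplus T_\ell$.
\end{lemma}
\begin{proof}
We compute on $M_{t^*}$, with the quantization $Q^*$ and the flat geometry $\cP=M_{t^*}\times P$ for which $\sigma^*\omega=\theta^*$. The standard chart is normal at $u_0=\sigma(0)$, so $F_\ell(u_0)=0$. The algebra $\g$ preserves $\omega$ and $Q^*$ and spans the tangent spaces of $\cP$. Together with $H$-equivariance, this gives $F_\ell=0$ everywhere, hence $\tau_\ell=0$.

For a constant $\Phi\in C^1_\ell$, define $\omega'$ by $\sigma^*\omega'=\theta^*-\Phi\circ\theta^*$. Then $\kappa'_\ell(u_0)=-\partial\Phi$, and $\partial$ maps $A_\ell$ isomorphically onto $(C^2/\cN)_\ell$. It remains to show that $\tau'_\ell(u_0)=\Phi$ when $\Phi=[X,\cdot]\in T_\ell$.

If $D'$ is a nonempty word in $\g_+$, then $D'F_\ell$ has weight less than $\ell$. So $D'F'_\ell=D'F_\ell=0$ on all of $\cP$, and Proposition \ref{proj}\,(2) gives $\tau'_\ell=F'_\ell$. To compute $F'_\ell(u_0)$, we change the coordinates by the time-one flow of $X$ and multiply the section by $\exp\psi$. By Lemma \ref{prolong}, up to terms of degree greater than $\ell$, the connection $\omega'$ becomes
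\[
\theta^*-[X,\theta^*]+\Lie_X\theta^*+\dd\psi+[\theta^*,\psi]=\theta^*,
\]
and the quantization becomes $Q^*+\Lie_XQ^*$. The recipe that defines $F_\ell$ applies to arbitrary series $(\sum\omega_j,\sum Q_j)$ with $\omega_0=\theta^*$, and it is homogeneous of degree $\ell$. So the neglected terms do not contribute. Without them the new chart is normal, and (\ref{theta}) gives $F'_\ell(u_0)=\Phi$.
\end{proof}

\begin{theorem}\label{canonical}
The orbit of $t^*$ has a $G$-stable open neighbourhood $\Omega\subset E$ with the following property. For every minimal quantization $Q$ up to degree $K$ on a filtered manifold $M$, the open set $M_\Omega\subset M$ over which $t(u)\in\Omega$ carries a canonical Levi-parabolic geometry of type $(\g,P)$. Every local diffeomorphism that preserves the filtration and $Q$ preserves $M_\Omega$ and lifts to an automorphism of this geometry.
\end{theorem}
\begin{proof}
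\emph{Reduction of the frame bundle.} The first summand of $E$ is $C^2_0$, and the tangent space of the orbit at $t^*$ projects onto its subspace $\partial C^1_0$. We can therefore choose $\Sigma$ in Theorem \ref{luna}\,(2) so that
\begin{equation}\label{slice}
\beta-\beta^*\in\cN\qquad\text{for all }(\beta,q)\in\Sigma .
\end{equation}
Only finitely many $C^1_\ell$ are nonzero. The points of $\cT$ at which some $\Lambda_\ell(t)$ fails to be invertible on $A_\ell\oplus T_\ell$ thus form a closed $H$-stable set, which misses $t^*$ by Lemma \ref{invertible}. We remove it from $\Sigma^\circ$ and set $\Omega=G\cdot\Sigma^\circ$. The graded frames $u$ with $t(u)\in\Sigma^\circ$ form a principal $H$-bundle $\cP_0$ over $M_\Omega$.

Consider the geometries of type $(\g,P)$ whose bundle of graded frames $\cP/P_+$ is $\cP_0$. We call such a geometry \emph{normalized} if $\bar\kappa=0$ and $\tau_\ell=0$ for all $\ell\geqslant1$. It suffices to show that a normalized geometry exists and is unique up to a unique isomorphism over $\cP_0$.

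\emph{Existence.} A splitting of the filtration of $TM$ and a principal connection on $\cP_0$ define a Cartan connection on $\cP=\cP_0\times_HP$. Its curvature has no component of negative degree, and $\kappa_0=\beta^*-\beta$. So $\bar\kappa_0=0$ by (\ref{slice}). Assume that $\bar\kappa_j$ and $\tau_j$ vanish for $j<\ell$. Then $\bar\kappa_\ell$ is $P_+$-invariant, since $\bar\kappa$ is $P$-equivariant. Hence $(\bar\kappa_\ell,\tau_\ell)$ is an equivariant function on $\cP_0$, and the equation
\[
\Lambda_\ell(t(u))\,\Phi_\ell(u)=-(\bar\kappa_\ell(u),\tau_\ell(u))
\]
has a unique solution $\Phi_\ell\colon\cP_0\to A_\ell\oplus T_\ell$, which is smooth and equivariant. Since a surjective map of vector bundles is surjective on sections, $\Phi_\ell$ is the lowest component of a $P$-equivariant function $\Phi$ with values in degrees at least $\ell$. By Lemma \ref{weights}, the connection $\omega-\Phi\circ\omega$ satisfies our conditions for $j\leqslant\ell$. This process stops after finitely many steps.

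\emph{Uniqueness.} As $P_+$ is contractible, two normalized geometries $\omega,\omega'$ can be placed on the same bundle $\cP_0\times_HP$. Suppose that $\omega'=\omega-\Phi\circ\omega$, with $\Phi$ in degrees at least $\ell\geqslant1$. An equivariant function $\Upsilon\colon\cP\to\bigoplus_{j\geqslant\ell}\g_j$, whose component $\Upsilon_\ell$ can be prescribed, defines the bundle automorphism $u\mapsto u\exp\Upsilon(u)$. Pulling back $\omega'$ by this automorphism keeps it normalized, leaves $\Phi$ in degrees at least $\ell$, and adds $[\Upsilon_\ell,\cdot]$ to $\Phi_\ell$. We may thus assume that $\Phi_\ell$ takes values in $A_\ell\oplus T_\ell$. Lemma \ref{weights} gives $\Lambda_\ell(t(u))\Phi_\ell(u)=0$, so $\Phi_\ell=0$. By induction the two geometries are isomorphic. Finally, if $u\mapsto u\exp\Upsilon(u)$ preserves $\omega$, the lowest component of $\Upsilon$ centralizes $\m$, whence $\Upsilon=0$.
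\end{proof}

\subsection{The quantization of a Cartan geometry}
We now go in the opposite direction, for an arbitrary model. We follow \cite{CSi}; the decomposition $\cc=C+N$ below plays the same role as in \cite{DLO,LMR}.

\begin{proposition}\label{exist}
If $\delta$ is irrational, every Levi-parabolic geometry has a minimal quantization in all degrees that is preserved by its local automorphisms. If $d=1$, it is enough that $\delta$ is not a positive rational number.
\end{proposition}
\begin{proof}
Choose homogeneous bases $(X_a)$ of $\fl_-$ and $(Z^a)$ of $\g_+$, and bases $(Y_b)$, $(Y^b)$ of $\s\cap\g_0$, that are dual for the Killing form of $\s$. The element $Z=\sum_a[X_a,Z^a]$ is dual to the sum of the roots of $\fl_-$. Its eigenvalues on $\g_+$ are thus negative rational numbers. Since $\s$ acts on $\n$ without trace, $Z$ is also dual to the trace of $\s\cap\g_0$ on $V$.

The Casimir operator
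\[
\cc=\sum_b\wt Y_b\wt Y^b+\sum_a(\wt X_a\wt Z^a+\wt Z^a\wt X_a)
\]
commutes with the action of $P$. On $P$-equivariant functions with values in a $P$-module, (\ref{comm}) gives
\[
\cc=C+N,\qquad C=\sum_bY_bY^b+Z,\qquad N=-2\sum_aZ^a\,\wt X_a ,
\]
where the letters without a tilde act on the values. The operator $C$ acts by $\langle\eta,\eta+2\varrho\rangle$ on a simple $\s\cap\g_0$-module of highest weight $\eta$. Tensoring with $B^\delta$ replaces it by an operator $C_\delta$ equal to $C-2\delta Z$ plus a constant.

On $S(\g)$, the operators $C$ and $Z$ commute with each other and with $H$, and they are diagonalizable with rational eigenvalues. Let $R\subset S_k$ be a joint eigenspace, with eigenvalues $(c,z)$. Then $\widehat R=U(\g_+)R\subset S(\g)$ is a finite-dimensional graded $P$-module whose lowest part is $R$. The eigenvalues $(c',z')$ on its other parts satisfy $z'<z$. Hence the eigenvalue $c_\delta$ of $C_\delta$ on $R\otimes B^\delta$ does not occur in higher degrees, unless $\delta$ is one of the rational numbers
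\[
\frac{c-c'}{2(z-z')} .
\]
If $d=1$, then $\fl_-$ annihilates $R$. So $\widehat R\otimes\C$ is a sum of simple $\s$-modules with highest vectors in $R\otimes\C$. In each of them $|\eta+\varrho|$ is largest at the highest weight only. Thus $c'<c$, and the excluded numbers are positive.

Let $\delta$ avoid these numbers, and let $S$ be a symbol with values in $R\otimes B^\delta$. We claim that there is a unique $P$-equivariant function $\widehat S=\sum_{j\geqslant0}\widehat S_j$ with values in $\widehat R\otimes B^\delta$ such that $\widehat S_j$ has degree $j-k$, $\widehat S_0=S$ and $\cc\widehat S=c_\delta\widehat S$. Indeed, $N$ raises degrees, so some polynomial $p$ with $p(c_\delta)=1$ is such that $p(\cc)$ annihilates the equivariant functions whose lowest part is zero. We obtain $\widehat S$ by applying $p(\cc)$ to any equivariant lift of $S$. The equation $(c_\delta-C_\delta)\widehat S=N\widehat S$ then determines the $\widehat S_j$ recursively. It shows that $\widehat S_j$ is obtained from $S$ by words of degree $-j$.

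We define $(Q(S)f)(u)$ by viewing $\widehat S(u)\in S(\g)\otimes B^\delta$ as a combination of symmetrized words and applying it to $f$ at $u$. By equivariance, this is a $\mu$-density. By (\ref{reorder}) and (\ref{gauge}), a word of degree $-i$ acts on symbols and densities as an operator of order at most $i$, and as zero if $i<0$. If its letters lie in $V$, its principal symbol is the product of these letters. Hence $Q$ is a minimal quantization. It is built from $\omega$ alone, so it is preserved by local automorphisms.
\end{proof}

\subsection{The main result}
\begin{theorem}\label{main}
Let $\Gamma$ be a pseudogroup of filtration-preserving local diffeomorphisms of a filtered manifold $M$, and let $K$ be as in Proposition \ref{finite}. The following statements are equivalent.
\begin{enumerate}
\item For some weights $\lambda,\mu$, the pseudogroup $\Gamma$ preserves a minimal quantization up to degree $K$.
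\item There is a locally finite smooth partition of unity $(\varphi_i)$ by $\Gamma$-invariant functions, each supported in a $\Gamma$-stable open set that carries a $\Gamma$-invariant Levi-parabolic geometry.
\item For all weights $\lambda,\mu$ with $\mu-\lambda$ irrational, $\Gamma$ preserves a minimal quantization in all degrees.
\end{enumerate}
If $\Gamma$ has a dense orbit, \textup{(2)} means that $\Gamma$ preserves a Levi-parabolic geometry on all of $M$.
\end{theorem}
Here a geometry is $\Gamma$-invariant if the elements of $\Gamma$ lift to local automorphisms.
\begin{proof}
Assume (1). Theorem \ref{canonical} provides a neighbourhood $\Omega_O$ of each closed orbit $O\subset\cT$. We compose the functions of Lemma \ref{unity} with $u\mapsto t(u)$. They descend to $\Gamma$-invariant functions on $M$, each supported in some $M_{\Omega_O}$, and (2) follows. If (2) holds, Proposition \ref{exist} gives invariant quantizations $Q^i$ on these open sets, and $S\mapsto\sum_i\varphi_iQ^i(S)$ proves (3). Clearly (3) implies (1). If $\Gamma$ has a dense orbit, the $\varphi_i$ are constant, so one of them has support $M$.
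\end{proof}

\section{Explicit classifications}

A Levi-parabolic geometry always induces a parabolic geometry in the usual sense, possibly not regular. Let $\s'$ be the sum of the simple ideals of $\fl$ that are not contained in $\g_0$, and set
\[
\hat\g=\s'\oplus\mathfrak{pgl}(\n\oplus\R)=\s'\oplus(\n\oplus\gl(\n)\oplus\n^*).
\]
Define a linear map $\g\to\hat\g$ by $Y+v\mapsto(Y',v+\ad Y|_\n)$, where $Y\in\fl$, $v\in\n$ and $Y'$ is the component of $Y$ in $\s'$. The action of $P$ on $\s'$ and $\n$ gives a homomorphism from $P$ to a parabolic group $\hat P$ of $\hat\g$. Our linear map is equivariant for this homomorphism, extends its derivative, and identifies $\g/\p$ with $\hat\g/\hat\p$. It therefore turns $\omega$ into a Cartan connection on $\cP\times_P\hat P$ \cite[1.5.15]{CSl}.

\subsection{Ordinary manifolds}
Let $d=1$. Then $[\g_1,\n]=0$, so $\s'$ commutes with $\n$, and $\g\to\hat\g$ is an embedding of graded Lie algebras. The algebra $\hat\g$ is semisimple and $|1|$-graded, that is, a direct sum of IFFT-algebras; complex ones, viewed as real, are included. We call \emph{AHS geometry} any Cartan geometry of such a type. Theorem \ref{main} and Proposition \ref{exist} now give the following result.

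\begin{theorem}\label{ahs}
Let $\Gamma$ be a pseudogroup of local diffeomorphisms of a manifold. If $\Gamma$ preserves a minimal quantization up to degree four for one pair of weights, then it preserves a minimal quantization in all degrees for every pair whose shift is not a positive rational number. If $\Gamma$ has a dense orbit, this happens if and only if $\Gamma$ preserves an AHS geometry.
\end{theorem}

\begin{remark}
The degree four is optimal. On the line, for $(\lambda,\mu)=(0,1)$, the operators $sf$, $sf'$, $(sf')'$ and $(sf''+\frac12s'f')'$ define a minimal quantization up to degree three that commutes with all diffeomorphisms.
\end{remark}

In the original setting of the theory, no regularity of $Q$ has to be assumed.

\begin{theorem}\label{flat}
Let $\mathfrak a$ be a Lie algebra of vector fields on $\R^n$ that contains the constant fields and the Euler field $\mathcal E$. There is an $\mathfrak a$-equivariant quantization for some weights if and only if, after a linear change of coordinates, $\mathfrak a$ is contained in a direct sum of IFFT-algebras acting on the factors of $\R^n=\R^{n_1}\times\cdots\times\R^{n_m}$.
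\end{theorem}
\begin{proof}
The condition is sufficient by Proposition \ref{exist}. Conversely, let $Q$ be equivariant. We first show that $Q$ is differential, as in \cite{LO}. For $S$ of degree $k$, write $(Q(S)f)(0)=\sum_{|\alpha|\leqslant k}\phi_\alpha(S)\,\partial^\alpha f(0)$. Equivariance under $\mathcal E$ says that $\phi_\alpha$ vanishes on the image of $\mathcal E-j$, where $j=k-|\alpha|$ and $\mathcal E$ acts on components. This image contains the homogeneous polynomials of degree other than $j$. It also contains every function $g$ whose $j$-jet at $0$ vanishes, a preimage being $\int_0^1s^{-j-1}g(sx)\,\dd s$. So $\phi_\alpha$ is a combination of derivatives of order $j$ at $0$. The same argument applies at every point. Testing on polynomials shows that the coefficients are smooth, and equivariance under translations shows that they are constant. Hence $Q=Q_t$ up to degree four, for some $t\in\cT$.

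After a linear change of coordinates, $t$ lies in the set $\Sigma^\circ$ of some $t^*$. Consider the flat geometry of type $(\g(t^*),P)$ on $\R^n$. In the standard chart at any point, both $\omega$ and $Q_t$ are homogeneous of degree zero, so all the $\tau_\ell$ vanish. The flat geometry is thus the canonical geometry of $Q_t$. Therefore $\mathfrak a$ consists of infinitesimal automorphisms of the flat geometry, that is, $\mathfrak a\subset\g(t^*)\subset\hat\g$.
\end{proof}

\begin{corollary}\label{volume}
A pseudogroup that preserves a positive density of weight one on an ordinary manifold preserves a minimal quantization up to degree four if and only if it preserves a linear connection.
\end{corollary}
\begin{proof}
A connection defines a minimal quantization through symmetrized covariant derivatives. Conversely, consider an invariant AHS geometry and let $f$ be the invariant density. For $A\in\hat\g_1$ and $v\in V$, the function $\wt A\wt v\log f$ is the trace of $[A,v]$ on $V$, which is a fixed nonzero multiple of the Killing pairing of $A$ and $v$. So the equations $\wt vf=0$, $v\in V$, have exactly one solution on each orbit of $\exp\hat\g_1$. On the resulting subbundle, the $\hat\g_0$-part of $\omega$ is an invariant linear connection. We glue these connections with the functions $\varphi_i$.
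\end{proof}

\begin{remark}
In superdimension zero, the orthosymplectic algebra is divergence-free and was quantized up to degree two in \cite{LMR}. By Corollary \ref{volume}, on an ordinary manifold a divergence-free algebra can be quantized minimally up to degree four only if it preserves a connection. Our proof does not decide the analogous question in supergeometry. It relies on complete reducibility, whose failure is visible in the non-diagonalizable Casimir operator of \cite{LMR}.
\end{remark}

\subsection{Contact manifolds}
A contact manifold of dimension $2m+1$ is a filtered manifold with $d=2$. A \emph{parabolic contact geometry} is a regular Cartan geometry modelled on a simple graded Lie algebra whose negative part is the Heisenberg algebra.

\begin{theorem}\label{contact}
A pseudogroup of contact transformations with a dense orbit preserves a minimal quantization, for some weights, if and only if it preserves a parabolic contact geometry with the given contact structure.
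\end{theorem}
\begin{proof}
The condition is sufficient by Proposition \ref{exist}. For the converse, we use only the graded frames for which $\beta(u)$ is the standard Heisenberg bracket. We replace $G$ by the conformal symplectic group, which is self-adjoint, and we drop the first summand of $E$. Sections \ref{tools} and \ref{construction} apply without change, condition (\ref{slice}) being void. We obtain an invariant geometry with $\kappa_0=0$ whose model $\g=\fl\ltimes\n$ has the Heisenberg algebra as negative part. It remains to embed the model into a simple contact graded algebra.

If $\n=0$, then $\g$ is simple, because $\g_0$ acts faithfully on $\g_-$ and $\g_-$ is indecomposable. If $\fl_-=0$, then $\g=\g_-\oplus\g_0\subset\mathfrak{sp}(2m+2,\R)$.

In the remaining case, $\n$ contains the centre $\g_{-2}$ of $\g_-$, and $\fl_{-1}\neq0$ is isotropic. If $[\n,\n]=\g_{-2}$, this line has a graded $\fl$-stable complement in $\n$, which must be $\n_{-1}$. Then $\fl_{-1}$ is central in $\g_-$, which is absurd. So $\n$ is abelian, and $\n_{-1}$ and $\fl_{-1}$ are complementary Lagrangian subspaces. The kernel of $\fl\to\gl(\n)$ is an ideal of the reductive algebra $\fl$ with no negative part. It lies in $\g_0$ and acts trivially on $\g_-$, so it is zero. Hence $\g\subset\gl(\n)\ltimes\n\subset\mathfrak{pgl}(\n\oplus\R)$. The decomposition $\n\oplus\R=\g_{-2}\oplus\n_{-1}\oplus\R$ has blocks of sizes $1,m,1$, and it induces the contact grading of $\mathfrak{sl}(m+2,\R)$.

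In each case the embedding is $P$-equivariant and bijective on negative parts. We conclude by extending the structure group.
\end{proof}

\end{document}
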